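\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{{\bf Exponential mixing without concentration\\
for volume-preserving diffeomorphisms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite $r$ we construct a volume-preserving $C^r$ diffeomorphism of a
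compact manifold which is exponentially mixing of all orders, has sub-Gaussian
Birkhoff sums, and concentrates as slowly as one wishes. More precisely, some
observables of $n$ consecutive iterates, $1$-Lipschitz in each variable, deviate
from their mean by a multiple of $n$ with a probability that decays arbitrarily
slowly. Thus exponential mixing implies neither the Gaussian concentration
inequality nor any variance bound better than $o(n^2)$. We deduce that the
diffeomorphism, although Bernoulli, is not a finitary factor of an i.i.d.\ process.
Further applications concern the Shannon--McMillan--Breiman theorem, shadowing, and
large deviations for Lyapunov exponents.

\bigskip

\noindent{\bf key-words}: concentration inequality, separately Lipschitz
observable, exponential mixing, finitary coding, entropy, Schr\"odinger cocycle.
\end{abstract}

\tableofcontents

\section{Introduction}

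A concentration inequality controls with a single formula the fluctuations of every
function of $n$ random variables that is not too sensitive to any one of them
\cite{ledoux,mcd}. For a dynamical system, the variables are the successive points
of an orbit, and the sensitivity of an observable $K$ to its $j$-th variable is
measured by a Lipschitz constant $\lip_j(K)$. The two basic inequalities are the
Gaussian one and the weaker variance (or Devroye) inequality,
\begin{equation}\label{conc}
\E\, e^{K-\E K}\le e^{C\sum_j\lip_j(K)^2},
\qquad
\Var K\le C\sum_j\lip_j(K)^2,
\end{equation}
with $C$ independent of $n$ and $K$. Their interest is that $K$ need not be a
Birkhoff sum; see the survey \cite{survey}.

The Gaussian inequality was proved by Collet, Mart\'{\i}nez and Schmitt \cite{cms}
for expanding interval maps. For systems modeled by a Young tower with exponential
tails, the variance inequality is due to Chazottes, Collet and Schmitt \cite{ccs}
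and the Gaussian one to Chazottes and Gou\"ezel \cite{cg}. All these systems are
exponentially mixing, and each proof uses the structure that is responsible for the
mixing. This leaves open whether exponential mixing is sufficient by itself.

For diffeomorphisms preserving a smooth measure, exponential mixing has turned out
to be a very strong hypothesis. Dolgopyat, Kanigowski and Rodriguez Hertz \cite{dkr}
proved that, in class $C^{1+\alpha}$, it implies the Bernoulli property. This gives
a qualitative form of concentration: $\Var K=o(n^2)$, uniformly over observables
with $\lip_j(K)\le1$. Their argument goes through Oseledets' theorem and yields no
rate. Maldonado and O'Hare \cite{mo} obtained exponential mixing of all orders under
a tail assumption on Pesin sets. We refer to their introduction for other recent
work, including Castro's central limit theorem for exponentially mixing SRB measures
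and counterexamples for singular measures.

In this paper we show that the bound $o(n^2)$ cannot be improved, in any finite
smoothness class (Theorem \ref{main}). In particular, both inequalities in
\eqref{conc} can fail. Our examples preserve volume, can be taken partially
hyperbolic, and are exponentially mixing of all orders. They even satisfy
\eqref{conc} whenever $K$ is a sum of functions of one variable. As a consequence,
the isomorphism of \cite{dkr} cannot in general be chosen finitary, in contrast with
what happens for mixing Markov shifts \cite{keane}. We do not know whether such
examples exist in class $C^\infty$.

The observable that fails to concentrate is the distance to a small family of
orbits. We arrange that a set of orbits, whose measure decays very slowly, can be
described with less than the typical amount of information. That this is
incompatible with concentration was observed by Marton and Shields \cite{ms} for
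finite-valued processes. To produce such orbits we use skew products with
homogeneous fibers, of the kind studied in \cite{ddkn,dkr}. One factor of the
structure group provides the mixing, and the other carries an
$\mathrm{SL}_2(\R)$-cocycle that we are free to design. We make the growth of this
cocycle pause for long stretches of time by bringing its expanding and contracting
directions together. This mechanism is familiar from
\cite{bochi,bocker,young,wangyou}, and Gou\"ezel and Stoyanov \cite{gs} have
constructed a continuous cocycle with arbitrarily slow large deviations. The
difficulty is to operate at infinitely many scales while remaining in $C^r$ and
keeping a large exponent. We handle it with Schr\"odinger cocycles whose operators
stay non-negative (compare \cite{bjerklov} for a quasi-periodic base). All the
estimates then reduce to inequalities between determinants.

Section \ref{maps} introduces the skew products and their mixing properties. The
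main results are stated in Section \ref{results} and applied in Section
\ref{applications}. They are proved in Section \ref{proof}. Three arguments of a
standard nature are placed in the appendix.

\section{The maps and their properties}\label{maps}

\subsection{The maps and the invariant measure}

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on $\T^2$, with
Lebesgue measure $m$. Its eigenvalues are $\Theta^{\pm1}$, where
$\Theta=(3+\sqrt5)/2$, with orthonormal eigenvectors $e_\pm$. We give $\T^2$ the
distance induced by the norm $|se_++te_-|=\max(|s|,|t|)$.

Let $G=\mathrm{PSL}_2(\R)\times\mathrm{PSL}_2(\R)$, let $\Gamma$ be an irreducible
cocompact lattice, and let $Y=G/\Gamma$, with invariant probability measure $\nu$.
The Frobenius norm on the Lie algebra defines a right-invariant metric on $G$, hence
a metric on $Y$. The phase space is the $8$-dimensional manifold $M=\T^2\times Y$,
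with the maximum of the two distances and the volume $\mu=m\otimes\nu$.

Given $V\in C^r(\T^2)$, $r\ge2$, and an integer $N\ge2$, put
$$
a=\begin{pmatrix}N^{1/2}&0\\0&N^{-1/2}\end{pmatrix},\qquad
B(x)=\begin{pmatrix}V(x)&-1\\1&0\end{pmatrix},\qquad \Phi(x)=(a,B(x))\in G,
$$
and
\begin{equation}\label{defF}
F(x,y)=(Ax,\Phi(x)y).
\end{equation}
This is a $C^r$ diffeomorphism preserving $\mu$. We write
$B^n(x)=B(A^{n-1}x)\cdots B(x)$, and similarly $\Phi^n(x)$.

The derivative of $F^n$ is block triangular, with diagonal blocks $A^n$ and
$\Ad\Phi^n(x)$. The singular values of the latter are
\begin{equation}\label{sing}
N^{\pm n},\qquad \|B^n(x)\|^{\pm2},\qquad 1,\qquad 1.
\end{equation}
The first factor of $G$ gives three invariant line fields with rates $N,1,N^{-1}$.
On the complementary invariant bundle the derivative does not depend on $N$. Hence
$F$ is partially hyperbolic when $N$ is large.

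Let $\chi=\lim\frac1n\int\log\|B^n\|\,dm$. By Pesin's formula \cite{pesin}, the
entropy of $(F,\mu)$ is the sum of the positive Lyapunov exponents:
\begin{equation}\label{entropy}
h=\log\Theta+\log N+2\chi .
\end{equation}

\subsection{Decay of correlations}

For the base we use the following classical estimate, proved in the appendix.

\begin{lemma}\label{cat}
There is $C>0$ such that, for Lipschitz functions $f_1,\dots,f_k:\T^2\to[-1,1]$ and
integers $n_i$ with $n_{i+1}-n_i\ge\Delta\ge1$,
$$
\Big|\int\prod_i f_i\circ A^{n_i}\,dm-\prod_i\int f_i\,dm\Big|
\le C\,\Theta^{-\Delta/4}\sum_i\lip(f_i).
$$
\end{lemma}

The action of $G$ on $Y$ has a strong spectral gap \cite{kelmer}. By
\cite[Theorem 1.1]{beg}, for each $k\ge2$ there are therefore $C,s,\sigma>0$ such
that, for all $\psi_i\in C^\infty(Y)$ and $g_i\in G$,
\begin{equation}\label{beg}
\Big|\int\prod_{i=1}^k\psi_i(g_iy)\,d\nu-\prod_{i=1}^k\int\psi_i\,d\nu\Big|
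\le C\Big(\min_{i\ne j}\|\Ad(g_ig_j^{-1})\|\Big)^{-\sigma}
\prod_{i=1}^k\|\psi_i\|_{C^s}.
\end{equation}

\begin{proposition}\label{mixing}
The map $F$ is exponentially mixing of all orders: for each $k\ge2$ there are
$C,s,c>0$ such that, for $\varphi_i\in C^\infty(M)$ and $0\le n_1<\dots<n_k$ with
$n_{i+1}-n_i\ge\Delta$,
$$
\Big|\int\prod_{i=1}^k\varphi_i\circ F^{n_i}\,d\mu-\prod_{i=1}^k\int\varphi_i\,d\mu\Big|
\le Ce^{-c\Delta}\prod_{i=1}^k\|\varphi_i\|_{C^s}.
$$
\end{proposition}

\begin{proof}
Fix $x$ and apply \eqref{beg} with $g_i=\Phi^{n_i}(x)$. The first component of
$g_ig_j^{-1}$ is $a^{n_i-n_j}$, so the minimum in \eqref{beg} is at least
$N^\Delta$. Up to an admissible error, we may thus replace each $\varphi_i$ by its
average over $Y$. Lemma \ref{cat} applies to these averages.
\end{proof}

By smoothing, the same holds for H\"older functions, with a smaller $c$. It follows
that $(F,\mu)$ is Bernoulli \cite{dkr} and that smooth observables satisfy the
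central limit theorem \cite{bg}.

\subsection{Birkhoff sums}

Additive observables concentrate as well as possible, whatever $V$ is. The next
statement, proved in the appendix, serves only as a contrast to the main theorem.

\begin{proposition}\label{hoeffding}
There is $C>0$ such that, for all $n$ and all Lipschitz functions
$\varphi_0,\dots,\varphi_{n-1}$ on $M$ with zero mean,
$$
\int\exp\Big(\sum_j\varphi_j\circ F^j\Big)d\mu
\le\exp\Big(C\sum_j\lip(\varphi_j)^2\Big).
$$
\end{proposition}

\section{Failure of concentration}\label{results}

For $K:M^n\to\R$ and $0\le j<n$, let $\lip_j(K)$ be the supremum, over the values of
the other variables, of the Lipschitz constant of $K$ in the variable $z_j$. We
regard $K$ as the random variable $z\mapsto K(z,Fz,\dots,F^{n-1}z)$ on $(M,\mu)$.

\begin{theorem}\label{main}
Let $r\ge2$ be an integer and let $(\eps_n)$ be a positive sequence tending to $0$.
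There is $V\in C^r(\T^2)$ such that, for every $N\ge2$, the map \eqref{defF} has the
following property. There are $\delta,p>0$ and observables $K_n:M^n\to\R$, with
$\lip_j(K_n)\le1$ for all $j$, such that
\begin{equation}\label{dev}
\mu\big(K_n\le\E K_n-\delta n\big)\ge
\begin{cases}
(\log n)^{-p}&\text{for all large }n,\\
\eps_n&\text{for infinitely many }n.
\end{cases}
\end{equation}
\end{theorem}

Using the theorem with $\sqrt{\eps_n}$ in place of $\eps_n$, we obtain the following.

\begin{corollary}
For every finite $r$ and every positive sequence $\eps_n\to0$, there are a
volume-preserving partially hyperbolic $C^r$ diffeomorphism, exponentially mixing of
all orders, and observables with $\lip_j(K_n)\le1$, such that
$\Var K_n\ge\eps_nn^2$ for infinitely many $n$.
\end{corollary}

\begin{remark}
This is optimal. By \cite{dkr}, an exponentially mixing volume-preserving
$C^{1+\alpha}$ diffeomorphism is the image of a Bernoulli shift under a measurable
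map $\pi$. Approximate $\pi$ within $\eps$ in $L^2$ by a function of finitely many
coordinates. An observable with $\lip_j(K)\le1$ changes by at most $\eps n$ in $L^2$,
and the new random variable has variance $O_\eps(n)$ by the bounded differences
inequality \cite{mcd}. Hence $\sup_K\Var K=o(n^2)$.
\end{remark}

Theorem \ref{main} comes from the existence of many orbits that can be compressed
below the entropy.

\begin{theorem}\label{compress}
For the same $V$ and every $N\ge2$, there are $c,p>0$, integers $n_l=2^ln_0$, Borel
sets $E_l\subset M$ and finite sets $\cC_l\subset M$ such that, for all large $l$:
\begin{enumerate}
\item[(i)] $\cC_l$ has at most $e^{(h-c)n_l}$ elements;
\item[(ii)] for every $z\in E_l$ there is $z'\in\cC_l$ with
$\dist(F^jz,F^jz')\le e^{-cn_l}$ for $0\le j<n_l$;
\item[(iii)] $\mu(E_l)\ge(\log n_l)^{-p}$.
\end{enumerate}
Moreover $\mu(E_l)\ge2\eps_{n_l}$ for infinitely many $l$.
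\end{theorem}

\section{Some applications}\label{applications}

Throughout this section, $F$ is a map given by Theorems \ref{main} and
\ref{compress}.

\subsection{Finitary codings}

Let $\mathbb P$ be the law of an i.i.d.\ process indexed by $\Z$ on a finite or
countable alphabet, and let $\mathsf S$ be the shift. We call $(F,\mu)$ a
\emph{finitary factor} of this process if there is a map $\pi$ into $M$, defined and
continuous on an invariant set of full measure, with $\pi\circ\mathsf S=F\circ\pi$
and $\pi_*\mathbb P=\mu$.

\begin{theorem}
The system $(F,\mu)$ is Bernoulli, but it is not a finitary factor of any such
process.
\end{theorem}

\begin{proof}
We adapt the argument showing that finitary codings preserve the blowing-up property
\cite{ms}; see \cite{cgt} for quantitative versions. Suppose that $\pi$ exists, let
$\eps>0$, and let $D$ be the diameter of $M$. Call a word indexed by $[-R,R]$ bad if
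the image of its cylinder has diameter larger than $\eps$. By continuity we can fix
$R$ so that bad words have probability at most $\eps$. Let $\pi_R$ be constant on
each cylinder, equal to one of the values of $\pi$ there.

Evaluate $K_n$ on $(\pi(\mathsf S^j\omega))_{j<n}$ and on
$(\pi_R(\mathsf S^j\omega))_{j<n}$, and call the results $K$ and $\tilde K$. Then
$|K-\tilde K|\le\eps n+DJ$, where $J$ counts the $j<n$ at which a bad word is seen.
Both $\tilde K$ and $J$ are functions of $n+2R$ independent variables, with
differences bounded uniformly in $n$. By \cite{mcd}, outside an event of
exponentially small probability we have $|\tilde K-\E\tilde K|\le\eps n$ and
$J\le2\eps n$, hence $|K-\E K|\le3(1+D)\eps n$. For small $\eps$ this contradicts
the first line of \eqref{dev}.
\end{proof}

\subsection{The Shannon--McMillan--Breiman theorem}

For a finite partition $\cP$, let $h(\cP)$ be its entropy under $F$, and let
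$\cP_n(z)$ be the atom of $\bigvee_{j<n}F^{-j}\cP$ containing $z$.

\begin{theorem}
Let $\cP$ have piecewise smooth boundary and sufficiently small diameter. Then, for
infinitely many $n$,
$$
\mu\Big(z:\ -\frac1n\log\mu(\cP_n(z))\le h(\cP)-\frac c4\Big)\ge\eps_n .
$$
\end{theorem}

\begin{proof}
If the diameter is small, then $h(\cP)\ge h-c/4$. Let $n=n_l$. Remove from $E_l$ the
points whose first $n$ iterates come within $e^{-cn}$ of the boundary of $\cP$; their
measure is $O(ne^{-cn})$. By (i) and (ii), the remaining points lie in at most
$e^{(h-c)n}$ atoms. Among these atoms, those of measure less than $e^{-(h-c/2)n}$
have total measure at most $e^{-cn/2}$. By (iii), the event in the statement has
measure at least $\mu(E_l)/2$ for large $l$.
\end{proof}

\subsection{Shadowing}

Put $\bar d_n(z,z')=\frac1n\sum_{j<n}\dist(F^jz,F^jz')$. Under the variance
inequality, most points are $\bar d_n$-close to any given set of measure much larger
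than $1/n$. For $F$, sets of far larger measure fail to shadow typical orbits.

\begin{theorem}
There is $\delta>0$ such that $\mu(z:\bar d_{n_l}(z,E_l)\le\delta)\to0$ as
$l\to\infty$.
\end{theorem}

This follows from (i), (ii) and Lemma \ref{katok} below.

\subsection{Large deviations for Lyapunov exponents}

The cocycle with slow large deviations in \cite[Theorem A.3]{gs}, defined over a full
shift, is only continuous. Its authors expect a similar example with a small H\"older
exponent. Over $(A,m)$ we obtain one with any finite number of derivatives.

\begin{theorem}
The $C^r$ cocycle $B$ has $\chi>0$, and there is $c'>0$ such that
$m(x:\|B^n(x)\|\le e^{(\chi-c')n})\ge\eps_n$ for infinitely many $n$.
\end{theorem}

This is a consequence of Lemma \ref{stall}, taken at the levels $l_i$ of
\eqref{rho2}.

\section{Proof of Theorems \ref{main} and \ref{compress}}\label{proof}

\subsection{Choice of the scales}

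Set $\eta=1/(3200r)$. We choose in turn a large number $\Lambda$ depending on $r$,
with $\Lambda^\eta\ge4$, a small number $0<\theta\le\eta/128$, and a large even
integer $d_0$. For $l\ge0$ put
$$
d_l=2^ld_0,\qquad W_l=5d_l,\qquad \xi_l=\tfrac16\Theta^{-16d_l}.
$$
Choose $l_1<l_2<\cdots$ so that $\eps_n\le4^{-i^2}$ for all $n\ge d_{l_i}$, and
define a decreasing sequence of radii by
$$
\rho_l^2=\theta\Big(\frac1{(l+1)^2d_l}+\sum_{i:\,l_i\ge l}\frac{2^{-i}}{d_{l_i}}\Big).
$$
If $d_0$ is large enough, then
\begin{equation}\label{rho1}
\rho_l\ge\Theta^{-d_l},\qquad \sum_{l\ge0}d_l\rho_l^2\le4\theta ,
\end{equation}
where the second bound uses $\sum_{l\le l_i}d_l\le2d_{l_i}$. In the other direction,
\begin{equation}\label{rho2}
d_l\rho_l^2\ge\frac{\theta}{(l+1)^2},\qquad d_{l_i}\rho_{l_i}^2\ge\theta2^{-i}.
\end{equation}

At level $l$ we shall modify the potential on a set of measure about $\rho_l^2$, so
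that the cocycle loses a factor $\Lambda^{d_l}$ there.

\subsection{Sets with sparse returns}

Fix a point $x_*\ne0$ homoclinic to $0$. There is $c_0>0$ such that
$\dist(A^jx_*,x_*)\ge4c_0$ for all $j\neq0$, and such that closed balls of radius
$4c_0$ are embedded squares. Let $U(\rho)$ be the closed ball of radius $\rho$
around $x_*$. We take $\theta$ so small that $\rho_0<c_0$. For $\kappa=2,3,4$, put
$w_{l,\kappa}=\sum_{k\le l}d_k\one_{U(\kappa\rho_k)}$, and let
$$
Z_l=\Big\{x\in U(\rho_l):\ \sum_{j=1}^nw_{l,2}(A^{\pm j}x)\le\eta n
\ \text{ for all $n\ge1$ and both signs}\Big\}.
$$
These sets decrease with $l$.

\begin{lemma}\label{sparse}
If $\theta$ is small enough in terms of $\eta$, then $m(Z_l)\ge\rho_l^2$ for all $l$.
\end{lemma}

\begin{proof}
Write $x=x_*+se_++te_-$ with $|s|,|t|\le\rho_l$. For $j\ge1$ we have
$w_{l,2}(A^jx)\le w_{l,3}(A^j(x_*+se_+))$. We show that, for at least half of the
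values of $s$,
\begin{equation}\label{forward}
\sum_{j=1}^nw_{l,3}(A^j(x_*+se_+))\le\eta n\qquad\text{for all }n\ge1 .
\end{equation}
The same argument for $A^{-1}$ gives the backward condition for at least half of the
values of $t$. Since $m(U(\rho_l))=4\rho_l^2$, the lemma will follow.

Let $\tau_k\ge0$ be the largest integer with $\Theta^{\tau_k}\rho_k\le c_0$. The
terms of \eqref{forward} with $j\le\tau_l$ vanish, because the corresponding points
are within $c_0$ of $A^jx_*$. The point $x'=A^{\tau_l}(x_*+se_+)$ is uniformly
distributed on an unstable segment $\Sigma$ of half-length in $(c_0/\Theta,c_0]$. It
suffices to have $\sum_{i=1}^nw_{l,3}(A^ix')\le\eta n$ for all $n$.

Say that $x'$ has an early visit if $A^ix'\in U(3\rho_k)$ for some $k$ and some
$1\le i\le\tau_k$. For $i\ge1$ the segment $A^i\Sigma$ has length at least $2c_0$. An
unstable line crosses $U(3\rho_k)$ in intervals of length $6\rho_k$, whose centers
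are at least $8c_0$ apart along the line. So the proportion of points of $\Sigma$
with an early visit is at most
$$
C\sum_k\tau_k\rho_k\le C\sum_k\rho_k^{1/2}\le C\theta^{1/4},
$$
where we used $\rho_k^2\le4\theta/d_k$.

Suppose that $x'$ has no early visit. Since $\Theta^{-i}c_0<\rho_k$ for $i>\tau_k$,
$$
w_{l,3}(A^ix')\le w_{l,4}(A^i(x'+te_-))\qquad\text{for all } i\ge1,\ |t|\le c_0 .
$$
If the required condition fails at $x'$, the whole segment $x'+[-c_0,c_0]e_-$
therefore lies in the set where $\sup_n\frac1n\sum_{i=1}^nw_{l,4}\circ A^i>\eta$. By
the maximal ergodic inequality and \eqref{rho1}, this set has measure at most
$256\theta/\eta$. The rectangle $\Sigma+[-c_0,c_0]e_-$ is embedded and has area at
least $4c_0^2/\Theta$. Altogether, \eqref{forward} fails for a proportion at most
$C(\theta^{1/4}+\theta/\eta)$ of the values of $s$, with $C$ absolute. This is at
most $1/2$ for small $\theta$.
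\end{proof}

By convolution we obtain smooth functions $g_l:\T^2\to[0,1]$ with
$|\partial^\alpha g_l|\le C_\alpha\xi_l^{-|\alpha|}$, equal to $1$ on the closed
$\xi_l$-neighborhood of $Z_l$, whose support $S_l$ lies in the closed
$2\xi_l$-neighborhood of $Z_l$. Derivatives are always taken along $e_\pm$. We have
\begin{equation}\label{nested}
S_{l+1}\subset\{g_l=1\},\qquad S_l\subset U(3\rho_l/2).
\end{equation}
Put $w_l=\sum_{k\le l}d_k\one_{S_k}$, so that $\int w_l\,dm\le64\theta$.

A point of $S_l$ is within $3\xi_l$ of a point of $Z_l$. For $|j|\le3W_l$, their
images under $A^j$ are within $3\Theta^{15d_l}\xi_l\le\rho_l/2$ of each other. Hence
\begin{equation}\label{few}
\sum_{j=1}^{3W_l}w_l(A^{\pm j}x)\le3\eta W_l\qquad\text{for }x\in S_l .
\end{equation}
Since $3\eta W_l<d_l$, this implies
\begin{equation}\label{noreturn}
A^jx\notin S_l\qquad\text{for }x\in S_l\text{ and }0<|j|\le3W_l .
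\end{equation}

\subsection{Lowering the potential}

We construct smooth functions $\Lambda=V_{-1}\ge V_0\ge V_1\ge\cdots$. To $V_l$ and
$x\in\T^2$ we associate the operator
$$
(H_lu)(j)=V_l(A^jx)u(j)-u(j+1)-u(j-1)
$$
on $\ell^2(\Z)$. For a finite interval $I\subset\Z$, let $D_l(I)$ be the determinant
of its restriction to $I$, with $D_l(\emptyset)=1$. The dependence on $x$ is
understood.

Suppose that $H_l$ is positive definite, and put $P^+=D_l([1,W])$ and
$P^-=D_l([-W,-1])$. Define
$$
\gamma_l(x,W)=\frac{D_l([-W,W])}{P^+P^-}.
$$
Let $\phi(j)=D_l([j+1,W])/P^+$ and $\phi(-j)=D_l([-W,-j-1])/P^-$ for $0\le j\le W$,
and let $\phi=0$ elsewhere. Then $\phi(0)=1$, and expansion of the determinants gives
\begin{equation}\label{phi}
H_l\phi=\gamma_l(x,W)\one_{\{0\}}-\frac1{P^+}\one_{\{W+1\}}-\frac1{P^-}\one_{\{-W-1\}}.
\end{equation}
It follows that
\begin{equation}\label{min}
\gamma_l(x,W)=\min\big\{\langle H_lu,u\rangle:\ u(0)=1,\ u=0\text{ outside }[-W,W]\big\}.
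\end{equation}
In particular $0<\gamma_l(x,W)\le V_l(x)\le\Lambda$, and $\gamma_l(x,W)$ is
non-increasing in $W$.

Lowering the potential at the site $0$ by $\gamma_l(x,W)$ would make the restriction
to $[-W,W]$ singular. We stop just short of this, and set
\begin{equation}\label{defV}
V_l(x)=V_{l-1}(x)-(1-\Lambda^{-d_l})\,g_l(x)\,\gamma_{l-1}(x,W_l).
\end{equation}

\begin{lemma}\label{positive}
For every $l\ge0$ and every $x$, the operator $H_l$ is positive definite, so that
\eqref{defV} defines smooth functions. Moreover:
\begin{enumerate}
\item[(a)] $H_l\ge\Lambda^{-2d_l}H_{l-1}$;
\item[(b)] $\log_\Lambda D_l(I)\ge(1-\eta)|I|-2\sum_{j\in I}w_l(A^jx)$ for every $I$;
\item[(c)] if $g_l(x)=1$, then $\gamma_l(x,W)\le\Lambda^{1-d_l}$ for all $W\ge W_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H_{-1}\ge\Lambda-2\ge1$ and
$D_{-1}(I)\ge(\Lambda-1)^{|I|}\ge\Lambda^{(1-\eta)|I|}$, which is (b) with
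$w_{-1}=0$. Assume the lemma below level $l$, and write $H=H_{l-1}$, $d=d_l$,
$W=W_l$, $\beta=\Lambda^{-d}$. Since $d_0+\dots+d_{l-1}\le d$, part (a) gives
$H\ge\beta^2$. Part (b) and \eqref{few} give
\begin{equation}\label{halves}
D_{l-1}([1,W]),\ D_{l-1}([-W,-1])\ \ge\ \Lambda^{(1-7\eta)W}\ge\beta^{-4}
\qquad\text{if }x\in S_l .
\end{equation}

Now let $x$ be arbitrary, and let $s$ range over the integers with $A^sx\in S_l$. By
\eqref{noreturn}, these integers are more than $3W$ apart. Put
$\gamma^{(s)}=\gamma_{l-1}(A^sx,W)$, and let $\phi_s$ be the vector of \eqref{phi}
for $H$ and the window $[s-W,s+W]$. Write a finitely supported vector as
$u=u'+\sum_su(s)\phi_s$. Then $u'$ vanishes at each $s$ and equals $u$ at each
$s\pm(W+1)$, and all these sites are distinct. By \eqref{phi} and \eqref{halves},
\begin{align*}
\langle Hu,u\rangle&\ge\langle Hu',u'\rangle+\sum_s\gamma^{(s)}u(s)^2
-2\beta^4\sum_{s,\pm}|u(s)|\,|u(s\pm(W+1))|\\
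&\ge\sum_s\gamma^{(s)}u(s)^2-2\beta^4\|u\|^2 .
\end{align*}
As $H\ge\beta^2$ and $\beta\le1/4$, we get
$\sum_s\gamma^{(s)}u(s)^2\le(1+\beta/2)\langle Hu,u\rangle$. Therefore
$$
H_l\ge\big(1-(1-\beta)(1+\beta/2)\big)H\ge\tfrac\beta2H\ge\beta^2H .
$$
This proves (a) and positivity.

Restrict both operators to $I$. The eigenvalues of $H^{-1/2}H_lH^{-1/2}$ lie in
$[\beta^2,1]$. The number of those different from $1$ is at most the number of
$s\in I$. Taking the product of the eigenvalues gives (b).

Finally, let $g_l(x)=1$. By \eqref{noreturn}, the only site of $[-W,W]$ where the
potential changes is $0$. So \eqref{min} gives
$\gamma_l(x,W)=\beta\gamma_{l-1}(x,W)\le\beta\Lambda$, and (c) follows by
monotonicity in the window.
\end{proof}

\subsection{Regularity estimates}

\begin{lemma}\label{smooth}
If $\Lambda$ is large enough in terms of $r$, the sequence $(V_l)$ converges in $C^r$.
\end{lemma}

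\begin{proof}
By \eqref{nested} and Lemma \ref{positive}(c) at level $l-1$,
\begin{equation}\label{c0}
\|V_l-V_{l-1}\|_{C^0}\le\Lambda^{1-d_l/2}\qquad(l\ge1).
\end{equation}
Put $R_l=\Lambda^{400\eta d_l}$, with $d_{-1}=d_0/2$. We prove by induction that
\begin{equation}\label{deriv}
|\partial^\alpha V_l|\le\Lambda R_l^{|\alpha|}\qquad(|\alpha|\le2r).
\end{equation}
This is clear for $l=-1$, and also for $\alpha=0$, since $0<V_l\le\Lambda$.

Assume it for $l-1$, and write $d=d_l$, $W=W_l$ and $R'=3W\Theta^WR_{l-1}$. A
tridiagonal determinant of our type and of size $n$ is a signed sum of at most $2^n$
products of at most $n$ diagonal entries. Write $\gamma_{l-1}(\cdot,W)=P/Q$, where
$P=D_{l-1}([-W,W])$ and $Q$ is the product of the two determinants in
\eqref{halves}. Leibniz' rule gives
$$
|\partial^\alpha P|\le(2\Lambda)^{2W+1}(R')^{|\alpha|},\qquad
|\partial^\alpha Q|\le(2\Lambda)^{2W}(R')^{|\alpha|}.
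$$
On $S_l$, \eqref{halves} yields $Q\ge(2\Lambda)^{2W}/\Omega$ with
$\Omega=\Lambda^{16\eta W}=\Lambda^{80\eta d}$. By the quotient rule,
$$
|\partial^\alpha(P/Q)|\le C_r\Lambda\,\Omega^{|\alpha|+1}(R')^{|\alpha|}
\qquad\text{on }S_l .
$$
Multiplying by $g_l$, we find that for $1\le|\alpha|\le2r$, everywhere on $\T^2$,
$$
|\partial^\alpha(V_l-V_{l-1})|
\le\Lambda\big(C_r'\,W\Theta^W\xi_l^{-1}\,\Omega^2R_{l-1}\big)^{|\alpha|}.
$$
Here $C'_r$ depends only on $r$. We take $\Lambda$ so large that
$C_r'W\Theta^W\xi_l^{-1}=30C'_rd\,\Theta^{21d}\le\Lambda^{\eta d}$ for all $d\ge1$.
The quantity in parentheses is then at most $\Lambda^{(1+160+200)\eta d}\le R_l/2$.
Since also $R_{l-1}\le R_l/2$, we obtain \eqref{deriv}.

The same estimate shows that
$\|V_l-V_{l-1}\|_{C^{2r}}\le\Lambda R_l^{2r}=\Lambda^{1+d_l/4}$. Combine this with
\eqref{c0} through the interpolation inequality
$\|f\|_{C^r}\le C\|f\|_{C^0}^{1/2}\|f\|_{C^{2r}}^{1/2}$. We get
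$\|V_l-V_{l-1}\|_{C^r}\le C\Lambda^{1-d_l/8}$ for $l\ge1$, which is summable.
\end{proof}

From now on $V=\lim V_l$. It does not depend on $N$.

\subsection{Growth of the cocycle}

For $l\ge1$ put
$$
T_l=120d_l,\qquad X_l=\big\{x:\ \|B^{T_l}(x)\|\le2\Lambda^{T_l-d_l/2}\big\}.
$$

\begin{lemma}\label{stall}
We have $\chi\ge(1-2\eta)\log\Lambda$ and $m(X_l)\ge d_l\rho_l^2$. For every fixed
$q\ge1$ and all large $l$,
$$
m\Big(\bigcap_{0\le i<q}A^{-iT_l}X_l\Big)\ge\tfrac12(d_l\rho_l^2)^q .
$$
\end{lemma}

\begin{proof}
The operators $H_l$ are positive and decrease with $l$. So the determinants $D_l(I)$
decrease to the corresponding determinant $D(I)\ge0$ for $V$. For $n\ge2$,
$$
B^n(x)=\begin{pmatrix}D([0,n-1])&-D([1,n-1])\\ D([0,n-2])&-D([1,n-2])\end{pmatrix}.
$$
Let $l\to\infty$ in Lemma \ref{positive}(b) and integrate. Since
$\int\sup_lw_l\,dm\le64\theta$, we get
$\chi\ge(1-\eta-128\theta)\log\Lambda\ge(1-2\eta)\log\Lambda$.

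Consider the function
$$
f=\sum_{j=W_l+1}^{2W_l}g_l\circ A^j .
$$
By \eqref{noreturn}, its terms have disjoint supports, so $0\le f\le1$. By Lemma
\ref{sparse}, $\int f\,dm\ge d_l\rho_l^2$. Also
$\lip(f)\le C\Theta^{2W_l}\xi_l^{-1}\le C'\Theta^{26d_l}$.

We claim that $f\le\one_{X_l}$. If $f(x)>0$, then by \eqref{nested} there is
$j\in(W_l,2W_l]$ with $g_{l-1}(A^jx)=1$. The interval $J=[j-W_{l-1},j+W_{l-1}]$ is
contained in $[1,T_l-2]$. Let $I\supset J$. The Fischer and Hadamard inequalities for
positive definite matrices, together with Lemma \ref{positive}(c), give
$$
D(I)\le D_{l-1}(I)\le\Lambda^{|I|-|J|}D_{l-1}(J)
\le\Lambda^{|I|-1}\gamma_{l-1}(A^jx,W_{l-1})\le\Lambda^{|I|-d_l/2}.
$$
This bounds the four entries of $B^{T_l}(x)$ and proves the claim.

The bound on $m(X_l)$ follows. By Lemma \ref{cat}, the measure of the intersection is
at least
$$
\int\prod_{i<q}f\circ A^{iT_l}\,dm\ge(d_l\rho_l^2)^q-Cq\,\Theta^{-4d_l}.
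$$
By \eqref{rho2}, the last term is negligible as $l\to\infty$.
\end{proof}

\subsection{Counting orbits}

We now prove Theorem \ref{compress}. Fix $N$, and let $b\ge1$ be such that $F$ is
$e^b$-Lipschitz. Fix an integer $q$ with $18b/q\le(\log\Lambda)/1600$, and put
$$
n_l=qT_l,\qquad X_l'=\bigcap_{0\le i<q}A^{-iT_l}X_l,\qquad E_l=X_l'\times Y .
$$
By Lemma \ref{stall} and \eqref{rho2}, (iii) holds with $p=2q+1$. For large $i$ we
also have
$\mu(E_{l_i})\ge\frac12(\theta2^{-i})^q\ge2\cdot4^{-i^2}\ge2\eps_{n_{l_i}}$.

To construct $\cC_l$ we count itineraries as in the proof of Ruelle's inequality
\cite{ruelle}. The scale is so small that $F^{T_l}$ is essentially linear, and the
cost of reaching this scale is shared among the $q$ blocks. Write $T=T_l$, $n=n_l$
and $\varrho=e^{-2bT}$. Below, $C$ does not depend on $l$.

Choose a maximal $e^{-3bT}$-separated subset of $X'_l$ for the distance
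$\max_{0\le j\le n}\dist(A^jx,A^jx')$. Its points are the centers of disjoint
rectangles with sides of order $e^{-3bT}\Theta^{-n}$ and $e^{-3bT}$. So there are at
most $Ce^{6bT}\Theta^n$ of them. Choose also a maximal $\varrho$-separated set
$\mathcal N\subset Y$. It has at most $Ce^{12bT}$ points, since $\dim Y=6$.

To $(x,y)\in E_l$ we assign a code $(\hat x,p_0,\dots,p_{q-1})$. Here $\hat x$ is a
point of the first set whose orbit stays within $e^{-3bT}$ of that of $x$ up to time
$n$, and $p_i\in\mathcal N$ is within $\varrho$ of $y_i=\Phi^{iT}(x)y$. Two points
with the same code are within $2\varrho$ of each other at the times $iT$, $i<q$.
They are therefore within $2e^{-bT}$ at all times $0\le j<n$. Let $\cC_l$ contain one
point of $E_l$ for each code that occurs. Then (ii) holds for large $l$, provided
$c\le b/(2q)$.

Given $\hat x$ and $p_i$, we count the possible values of $p_{i+1}$. Put
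$g=\Phi^T(A^{iT}\hat x)$. Applying $F^T$ to $(A^{iT}x,y_i)$ and $(A^{iT}\hat x,y_i)$
shows that $\dist(y_{i+1},gy_i)\le\varrho$. For large $l$ we can write
$y_i=\exp(v)p_i$ with $|v|\le2\varrho$. Hence $p_{i+1}$ is within $2\varrho$ of the
set
$$
\big\{\exp(\Ad(g)v)\,gp_i:\ |v|\le2\varrho\big\}.
$$
Since $\|\Ad g\|\le e^{bT}$, the ellipsoid $\{\Ad(g)v:|v|\le2\varrho\}$ lies in the
unit ball, where $\exp$ is Lipschitz. By \eqref{sing}, it is covered by
$CN^T\|B^T(A^{iT}\hat x)\|^2$ balls of radius $\varrho$. As $\hat x\in X'_l$, there
are at most $CN^T\Lambda^{2T-d_l}$ choices for $p_{i+1}$. Thus
$$
|\cC_l|\le C^{q+1}e^{18bT}\,\Theta^n\big(N^T\Lambda^{2T-d_l}\big)^q,
$$
and so
$$
\frac1n\log|\cC_l|\le\log\Theta+\log N+\Big(2-\frac1{120}+\frac1{1600}\Big)\log\Lambda+o(1).
$$
On the other hand, \eqref{entropy}, Lemma \ref{stall} and $4\eta\le1/1600$ give
$$
h\ge\log\Theta+\log N+\Big(2-\frac1{1600}\Big)\log\Lambda .
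$$
So (i) holds for large $l$, provided $c\le(\log\Lambda)/150$. Theorem \ref{compress}
is proved.

\subsection{End of the proof}

We need the following variant of Katok's entropy formula \cite{katok}, proved in the
appendix.

\begin{lemma}\label{katok}
For every $c>0$ there is $\delta'>0$ such that
$\mu(z:\bar d_n(z,\cC)\le\delta')\to0$ as $n\to\infty$, uniformly over sets
$\cC\subset M$ with at most $e^{(h-c)n}$ elements.
\end{lemma}

For $l$ large and $n_l\le n<n_{l+1}$, define
$$
K_n(z_0,\dots,z_{n-1})=\min_{z'\in\cC_l}\ \sum_{j=0}^{n_l-1}\dist(z_j,F^jz').
$$
This function is non-negative and $\lip_j(K_n)\le1$. By (i) and Lemma \ref{katok},
$\E K_n\ge\frac34\delta'n_l$ for large $l$. By (ii), on $E_l$ we have
$K_n\le n_le^{-cn_l}\le\frac14\delta'n_l$. Since $n<2n_l$,
$$
\mu\big(K_n\le\E K_n-\tfrac14\delta'n\big)\ge\mu(E_l).
$$
The two lower bounds on $\mu(E_l)$ in Theorem \ref{compress} now give \eqref{dev},
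and Theorem \ref{main} is proved.

\section*{Appendix}

We prove Lemma \ref{cat}, Proposition \ref{hoeffding} and Lemma \ref{katok}.

\begin{proof}[Proof of Lemma \ref{cat}]
Let $J=\lfloor\Theta^{\Delta/2}/5\rfloor$. Replace each $f_i$ by its Fej\'er mean
with frequencies $|v|_\infty\le J$. This preserves the integral and the bound
$|f_i|\le1$, and changes $f_i$ uniformly by at most $C\lip(f_i)(J+1)^{-1/2}$. It
remains to see that the integral of the product now factorizes, that is, that
$\sum_iA^{n_i}v_i=0$ with $|v_i|_\infty\le J$ forces all $v_i$ to vanish.

For a non-zero integer vector $v=(j,k)$ we have
$|\langle v,e_+\rangle\langle v,e_-\rangle|=|j^2-jk-k^2|/\sqrt5\ge1/\sqrt5$. Hence
$1/(4J)\le|\langle v,e_+\rangle|\le2J$ if $|v|_\infty\le J$. Let $i$ be the largest
index with $v_i\ne0$. Projecting the relation on $e_+$ gives
$\Theta^{n_i}/(4J)\le4J\Theta^{n_i-\Delta}$, which contradicts the choice of $J$.
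\end{proof}

\begin{proof}[Proof of Proposition \ref{hoeffding}]
Let $\mathbf a=(a,1)$ and
$\mathbf u(s)=\big(\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right),1\big)$,
so that $\Phi^j(x)\mathbf u(s)=\mathbf u(N^js)\Phi^j(x)$. There are $C>0$ and
$0<\sigma'\le1$ such that, for Lipschitz $\psi$ on $Y$ with zero mean,
\begin{equation}\label{horo}
\Big|\int_0^1\psi(\mathbf u(N^ks)y)\,ds\Big|\le C\lip(\psi)N^{-\sigma'k}
\qquad(y\in Y,\ k\ge0).
\end{equation}
This follows from Margulis' thickening argument (see \cite{km}), which we recall. The
integrand is $\psi(\mathbf a^k\mathbf u(s)y')$ with $y'=\mathbf a^{-k}y$. Smooth both
$\psi$ and the uniform law of $s$ at scale $\eps$. Replace $\mathbf u(s)y'$ by
$g\mathbf u(s)y'$, where $g$ is smoothly distributed at scale $\eps$ near the identity
in the subgroup of pairs whose first component is lower triangular. Conjugation by
$\mathbf a^k$ does not expand this subgroup, so the total error is at most
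$C\eps\lip(\psi)$. The point $g\mathbf u(s)y'$ has a smooth density on $Y$, whose
derivatives are bounded by powers of $1/\eps$ uniformly in $y'$. By \eqref{beg} for
two functions, the left side of \eqref{horo} is at most
$C\lip(\psi)(\eps+\eps^{-C}N^{-\sigma k})$. We take for $\eps$ a small power of
$N^{-k}$.

Put $L_j=\lip(\varphi_j)$ and $\bar\varphi_j(x)=\int\varphi_j(x,y)\,d\nu(y)$. Fix
$x$, and let
$$
\psi_j=\varphi_j(A^jx,\cdot)-\bar\varphi_j(A^jx),\qquad
\Psi(y)=\sum_j\psi_j(\Phi^j(x)y).
$$
For fixed $y$, regard $\zeta_j(s)=\psi_j(\mathbf u(N^js)\Phi^j(x)y)$ as a random
variable on $[0,1]$. Let $\cG_i$ be generated by the $N$-adic intervals of length
$N^{-i}$. By \eqref{horo} and by the Lipschitz property respectively,
\begin{align*}
|\E(\zeta_j|\cG_i)|&\le CL_jN^{-\sigma'(j-i)}&&(i\le j),\\
|\zeta_j-\E(\zeta_j|\cG_i)|&\le CL_jN^{j-i}&&(i\ge j).
\end{align*}
So the martingale $\E(\sum_j\zeta_j|\cG_i)$ has initial value bounded by $b_0$ and
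$i$-th increment bounded by $b_i$, where $b_i=C\sum_jL_jN^{-\sigma'|i-j|}$. By
Young's convolution inequality, $\sum_ib_i^2\le C\sum_jL_j^2$. Apply the
Azuma--Hoeffding inequality in $s$. Then apply Hoeffding's lemma in $y$ to the
initial value, which has zero mean. As $\nu$ is invariant under $\mathbf u(s)$,
$$
\int e^{\Psi}\,d\nu=\int\!\!\int_0^1e^{\Psi(\mathbf u(s)y)}\,ds\,d\nu(y)
\le e^{C\sum_jL_j^2},
$$
uniformly in $x$. It remains to integrate $\exp(\sum_j\bar\varphi_j\circ A^j)$ over
$\T^2$. This is done by the Gaussian inequality \eqref{conc} for the Anosov map $A$,
which is known \cite{cg}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{katok}]
Choose a finite partition $\cP$ with boundary of measure zero and
$h(\cP)\ge h-c/4$. Choose $\tau>0$ so that a Hamming ball of radius $\tau n$ in
$\cP^n$ has at most $e^{cn/4}$ elements. Choose $\eps>0$ so that the set $\mathcal B$
of points within $\eps$ of an atom other than their own has measure less than
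$\tau/4$. Put $\delta'=\tau\eps/2$.

Call $z$ typical if at most $\tau n/2$ of its first $n$ iterates lie in $\mathcal B$
and $\mu(\cP_n(z))\le e^{-(h-c/2)n}$. By the ergodic theorem and the
Shannon--McMillan--Breiman theorem, typical points have measure $1-o(1)$. Let $z$ be
typical and $\bar d_n(z,z')\le\delta'$. The two orbits are more than $\eps$ apart at
no more than $\tau n/2$ of these times, so their $\cP$-names differ in at most
$\tau n$ places. The typical points within $\delta'$ of $\cC$ therefore have measure
at most $e^{(h-c)n}e^{cn/4}e^{-(h-c/2)n}=e^{-cn/4}$.
\end{proof}

\end{document}
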